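\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\len}{\mathrm{len}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tsys}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Feasibility Tests and Online Scheduling without Speedup in the Sporadic DAG Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bonifaci, Marchetti-Spaccamela, Stiller and Wiese showed that a system of
sporadic DAG tasks can be tested and scheduled online if the processors are
made about twice as fast. We ask what can be guaranteed when processors can be
added but not accelerated. Let $N$ be the largest relative deadline or DAG size
in the system. We give a polynomial-time test that either proves the system
infeasible on $m$ processors, or guarantees that an efficient non-preemptive
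online scheduler meets all deadlines on $O(m\log^3N)$ processors of the same
speed. As a special case we obtain an $O(\log^3|V|)$-approximation for the
classical problem of finishing a set $V$ of precedence-constrained unit jobs by
a given deadline on as few processors as possible. To our knowledge this is the
first polylogarithmic approximation for that problem.

A polylogarithmic factor is necessary for two separate reasons. There are task
systems on which every online scheduler loses a factor
$\Omega(\log N/(\log\log N)^2)$, and also a factor $m^{1/7}$, whatever its
running time. Moreover, under a standard complexity assumption, no
polynomial-time test achieves the factor $(\log N)^{1-\eps}$, even for one task.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the sporadic DAG model~\cite{BBMSW}, a recurrent real-time task is given by
a directed acyclic graph of sequential jobs, a relative deadline and a period.
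Each activation of the task releases a copy of the graph, called a
\emph{dag-job}, which has to be finished within the deadline. Activations are
at least one period apart. The designer of such a system needs to know how many
processors it requires, and needs a scheduler that meets all deadlines on about
that many processors without knowing future releases.

Exact answers are out of reach. Feasibility is NP-hard for one
DAG~\cite{Ullman}, and optimal online schedulers do not exist even for
sequential tasks~\cite{FGB}. The usual remedy is to give the algorithm faster
processors. But parallel task models were introduced because hardware now
improves by adding cores and not by raising clock rates. It is therefore
natural to ask whether \emph{more} processors can take the place of
\emph{faster} ones.

The two resources behave very differently. With any speedup, the longest chain
of a DAG leaves a constant fraction of the deadline to spare, and arguments
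based on total work apply. At unit speed the spare time may be tiny. It may
also have to be shared among many wide parts of the graph, and spending it in
the wrong place can multiply the number of processors needed later.

\paragraph{Previous results.}
Our starting point is the paper of Bonifaci et al.~\cite{BMSW}. They proved
that Earliest Deadline First (EDF) schedules every feasible sporadic DAG system
at speed $2-1/m$, and gave a pseudopolynomial test with speedup $2-1/m+\eps$.
Their Lemma~1 also shows that $\lceil m/\eps\rceil$ processors of speed
$1+\eps$ suffice. Nothing of this kind holds for EDF at speed~$1$: take $M$
unit jobs with deadline $M$ and one job whose length and deadline are $M+1$.
Two processors suffice, but EDF fails on $M$. Federated scheduling~\cite{Li}
gives a DAG with total work $\vol$, longest chain $\len$ and deadline $D$ about
$(\vol-\len)/(D-\len)$ processors. This rule comes from Graham's
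bound~\cite{Graham} and can be very wasteful when $D$ is close to $\len$.

For independent sequential jobs, our online question is the machine
minimization problem of Phillips et al.~\cite{PSTW}. Chen, Megow and
Schewior~\cite{CMS} showed that $O(m\log m)$ processors suffice, and Im et
al.~\cite{IMPS} improved this to $O(m\log\log m)$. The offline non-preemptive
problem has sublogarithmic approximations~\cite{CGKN,Yaw}. None of these
results allows precedence constraints.

For a single DAG, the minimum number of processors that meets a deadline has
been studied since Hu~\cite{Hu}, who determined it for trees of unit jobs; see
also \cite{FB} and, for related objectives, \cite{BBCE}. For unit jobs, recent
algorithms decide feasibility exactly for each fixed $m$, with an exponent that
grows with $m$~\cite{OpenAI,Jansen}. When $m$ is part of the input, we know of
no earlier polynomial-time algorithm with approximation ratio $|V|^{o(1)}$.

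\paragraph{This paper.}
Let $N$ bound the relative deadline and the number of vertices of each task. We
show that the price of giving up speedup is a polylogarithmic factor in the
number of processors.
\begin{itemize}
\item A deterministic polynomial-time test either proves infeasibility on $m$
processors or certifies that an online scheduler succeeds on $O(m\log^3N)$
processors (Theorem~\ref{thm:main}). Deadlines may exceed periods, and the
bound does not depend on the number of tasks. The scheduler never preempts,
although it is compared with preemptive schedules. The approximation for a
single DAG follows (Corollary~\ref{cor:offline}).
\item Every online scheduler needs $\Omega(m\log N/(\log\log N)^2)$ processors,
and at least $m^{8/7}$, on certain task systems that it knows in advance
(Theorem~\ref{thm:online}). So the results of \cite{CMS,IMPS} cannot be
extended to DAGs.
\item No polynomial-time test achieves the factor $(\log N)^{1-\eps}$, unless
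NP has zero-error quasipolynomial-time algorithms (Theorem~\ref{thm:hard}).
\end{itemize}
The right exponent of $\log N$, between $1$ and $3$, is left open. The
constants are large and have not been optimized. The scheduler uses random
bits, but chance affects only its computation time: its deadline and processor
guarantees hold in every run.

The main idea is to view the slacks of a tentative schedule as the edge lengths
of an \emph{undirected} graph. Shifting the jobs by any function that is
$1$-Lipschitz in the resulting metric keeps all precedence constraints. Slacks
are linear in the start times, so we can search by cutting planes for a
schedule in which few jobs are close to each other both in this metric and in
time. A random Lipschitz function then spreads the jobs out. This last step is
inspired by Feige's use of local density for graph bandwidth~\cite{Feige}.
Other borrowed tools are credited where they are used.

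Section~\ref{sec:defns} fixes the notation. Section~\ref{sec:single} treats one
dag-job, and Section~\ref{sec:test} derives the test and the scheduler.
Sections~\ref{sec:online} and~\ref{sec:hard} contain the lower bounds.

\section{Model and definitions}\label{sec:defns}

A \emph{task system} $\tsys=(\tau_1,\dots,\tau_n)$ consists of tasks
$\tau_i=(G_i,D_i,T_i)$.
\begin{itemize}
\item $G_i=(V_i,E_i)$ is a DAG. A vertex $v$ is a sequential job with
processing time $p_v$. An arc $(u,v)$ means that $v$ cannot start before $u$
has finished.
\item Dag-jobs of $\tau_i$ are released at nonnegative integer times that are
at least $T_i$ apart. A dag-job released at time $r$ must be executed in
$[r,r+D_i]$. There are no precedence constraints between different dag-jobs.
\end{itemize}
The numbers $p_v,D_i,T_i$ are positive integers, encoded in binary. We write
$\vol(G)$ for the total processing time of $G$ and $\len(G)$ for the largest
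total processing time of a chain. \emph{Slot} $t$ is the interval $[t,t+1)$.
Throughout, we put
\[
N=\max\{2,\max_iD_i,\max_i|V_i|\},\quad K=\lceil\log_2N\rceil,\quad
L=250K,\quad \theta=\frac{1}{10^4\,mKL}.
\]

\paragraph{Feasibility and online schedulers.}
All processors are identical and have unit speed. The system is \emph{feasible}
on $m$ processors if every collection of dag-jobs that it can generate has a
schedule meeting all deadlines. Such a schedule may preempt and migrate jobs at
arbitrary real times. An \emph{online scheduler} knows $\tsys$, but learns of
each release only when it occurs.

\paragraph{Processor bounds.}
A test has \emph{processor bound} $\rho$ if, given $\tsys$ and $m$, it either
correctly reports that $\tsys$ is infeasible on $m$ processors, or correctly
reports that a specified online scheduler meets all deadlines on $\rho m$
processors.

\paragraph{Timetables.}
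Fix a task with graph $G=(V,E)$ and deadline $D\ge\len(G)$. Add a point $o$
that stands for the release, and let $V^+=V\cup\{o\}$. A \emph{timetable} is a
map $x:V^+\to\mathbb{R}$ with $x(o)=0$ such that
\[
x(v)-x(u)-p_u\ge0,\qquad x(v)\ge0,\qquad D-p_v-x(v)\ge0
\]
for all $(u,v)\in E$ and all $v\in V$, respectively. It describes a
non-preemptive schedule on unboundedly many processors, in which $v$ runs
during $I_x(v)=[x(v),x(v)+p_v]$.

The earliest start times $\underline{x}$ and the latest start times
$\overline{x}$ are timetables, and can be found by longest path computations.
The \emph{float} of $v$ is $f(v)=\overline{x}(v)-\underline{x}(v)$; in
particular $f(o)=0$. Every schedule, preemptive or not, executes $v$ inside its
\emph{window} $[\underline{x}(v),\overline{x}(v)+p_v)$. For an integer $t$ let
\[
\rate(t)=\sum_{v\,:\ t\text{ lies in the window of }v}\ \frac{p_v}{p_v+f(v)} .
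\]
This is the average rate of~\cite{YDS}, applied to the windows. We write
$\rate_i$ for the function belonging to $\tau_i$.

\section{Analysis of a single dag-job}\label{sec:single}

In this section one task is fixed, and its dag-job is released at time $0$.

Each constraint on a timetable involves two points of $V^+$: either $u$ and
$v$, or $o$ and $v$. Regard it as an undirected edge $e$ between these points,
and call its left-hand side the \emph{slack} $s_x(e)$. The slack $s_x(P)$ of a
path is the sum of the slacks of its edges, and is an affine function of $x$.
If $e$ joins $a$ and $b$, then for any two maps $x,z$ that vanish at $o$,
\begin{equation}\label{eq:slack}
|s_z(e)-s_x(e)|=|(z-x)(a)-(z-x)(b)| .
\end{equation}
For a timetable $x$, let $\delta_x(u,v)$ be the least slack of a path between
$u$ and $v$. This is a pseudometric on $V^+$, and $\delta_x(o,v)\le D\le2^K$.
For $c\in V$, $r>0$ and real $t$, define
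\[
U_x(c,r,t)=\{v\in V\setminus\{c\}:\ \delta_x(c,v)\le r,\ \dist(t,I_x(v))\le r\}.
\]

\begin{definition}
A timetable $x$ is \emph{spread} if
\begin{enumerate}
\item[(S1)] $\delta_x(o,v)\ge f(v)/4$ for all $v\in V$, and
\item[(S2)] $\sum_{v\in U_x(c,r,t)}\min\{1,p_v/r\}\le76m$ for all $c\in V$, all
real $t$ and all $r\in\{1,2,4,\dots,2^{K+2}\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:spread}
In polynomial time one can either find a spread timetable or conclude that the
dag-job cannot be scheduled on $m$ processors.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the polytope of maps $x$ with $x(o)=0$ and
$s_x(e)\ge|f(a)-f(b)|/4$ for every edge $e=\{a,b\}$. Its points are timetables,
and summing along a path from $o$ shows that they satisfy (S1).

Condition (S2) can be checked in polynomial time, since for fixed $c$ and $r$
the sum is maximized at one of the points $t=x(v)-r$. Suppose that
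$x\in\mathcal{P}$ violates it for $(c,r,t)$. Let $U=U_x(c,r,t)$. For $v\in U$
let $w_v=\min\{1,p_v/r\}$, and let $P_v$ be a simple path from $c$ to $v$ with
$s_x(P_v)\le r$. Then the linear inequality
\begin{equation}\label{eq:cut}
\sum_{v\in U}w_v\,s_y(P_v)\ \ge\ 2r\sum_{v\in U}w_v
\end{equation}
in the unknown $y$ is violated by $y=x$. Its encoding length is polynomial in
that of the task, independently of $x$. We run the ellipsoid method on
$\mathcal{P}$ with these cuts. In polynomial time it either reaches a spread
timetable, or shows that the cuts it has generated have no common solution in
$\mathcal{P}$ \cite[Chap.~6]{GLS}. It remains to exclude the second outcome
when there is a schedule $\sigma$ on $m$ processors.

Let $S_v$ and $C_v$ be the start and completion times of $v$ in $\sigma$. Put
$\iota_v=(C_v-S_v-p_v)/2$ and $z(v)=S_v+\iota_v$, so that
$z(v)+p_v=C_v-\iota_v$. Then $z$ is a timetable, and every edge at $v$ has
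$z$-slack at least $\iota_v$. Moreover, for $0<a<p_v$, any moment at which $v$
has received exactly $a$ units of processing is within $\iota_v$ of $z(v)+a$.
Define
\[
x^*=z/2+\underline{x}/4+\overline{x}/4 .
\]
By \eqref{eq:slack}, $s_{\underline{x}}(e)+s_{\overline{x}}(e)\ge|f(a)-f(b)|$
for every edge $e=\{a,b\}$. Hence $x^*\in\mathcal{P}$. We claim that $x^*$
satisfies every cut~\eqref{eq:cut}.

Let $U'=\{v\in U:s_z(P_v)\le8r\}$ and $t'=t+z(c)-x(c)$, and take $v\in U'$.
Summing \eqref{eq:slack} along $P_v$ gives $|(z-x)(v)-(z-x)(c)|\le9r$, so
$\dist(t',I_z(v))\le10r$. Thus $I_z(v)$ has a subinterval of length
$\min\{p_v,r\}=rw_v$ inside $[t'-11r,t'+11r]$. As $v\ne c$, the path $P_v$
contains an edge at $v$, so $\iota_v\le8r$. Therefore $\sigma$ executes at
least $rw_v$ units of $v$ during $[t'-19r,t'+19r]$. It follows that
$\sum_{v\in U'}w_v\le38m$.

The total weight of $U$ exceeds $76m$, so at least half of it lies outside
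$U'$. Each $v\in U\setminus U'$ has $s_{x^*}(P_v)\ge s_z(P_v)/2>4r$. This
proves \eqref{eq:cut} for $y=x^*$. \qed
\end{proof}

\paragraph{Random shifts.}
Fix a spread timetable $x$. Write $\delta=\delta_x$, and let $B(v,r)$ be the
closed ball of radius $r$ around $v$ in $V^+$. The timetable $x$ may still run
very many jobs at once. We separate them by one random shift for each distance
scale $R$.

Let $\eta=15/16$, and let $\gamma_R(v)$ be the least positive integer $\gamma$
with
\[
\eta^{\gamma}\le\frac{|B(v,R/2)|}{8\,|B(v,8R)|}.
\]
Since $\ln(1/\eta)>1/16$, we have
$\gamma_R(v)\le35+16\ln(|B(v,8R)|/|B(v,R/2)|)$. These logarithms telescope, and
$|V^+|\le4^K$, so
\begin{equation}\label{eq:gamma}
\sum_{k=0}^{K-1}\gamma_{2^k}(v)\le35K+64\ln|V^+|\le L/2 .
\end{equation}
The next lemma adapts known tools from metric embeddings: Rao's randomly scaled
distance to the boundary of a cluster~\cite{Rao}, and random partitions whose
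padding depends on local volume growth~\cite{KLMN,ABN}. The partition is a
discrete version of the one in~\cite{ABN}.

\begin{lemma}\label{lem:field}
Let $R\le2^K$ be a power of two, $R\ge1$. One can sample in polynomial time a
function $g:V^+\to[0,R]$ with the following properties.
\begin{enumerate}
\item[(a)] In every outcome, $g=0$ on $B(o,R)$, and
$|g(u)-g(v)|\le(\gamma_R(u)+\gamma_R(v))\,\delta(u,v)$ for all $u,v$.
\item[(b)] Each $g(v)$ is independent of the family $(g(u):\delta(u,v)>6R)$.
\item[(c)] If $\delta(o,v)\ge2R$, there is an event of probability at least
$3/4$ conditioned on which $g(v)$ is uniform on $\{1,\dots,R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scan $V^+$ in nondecreasing order of $\gamma_R$. Make a point a \emph{center}
if its distance to every earlier center exceeds $R$. Let $c_1,c_2,\dots$ be the
centers in this order, and put $\gamma_i=\gamma_R(c_i)$ and $d_i=R/\gamma_i$.
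Independently for each $i$, choose $X_i\in\{0,\dots,\gamma_i\}$ with
$\Pr[X_i\ge j]=\eta^j$ for $0\le j\le\gamma_i$, and an independent $\xi_i$
uniform on $\{1/R,2/R,\dots,1\}$. Let $r_i=R+X_id_i\in[R,2R]$. Define clusters
\[
C_0=B(o,R),\qquad C_i=B(c_i,r_i)\setminus(C_0\cup\dots\cup C_{i-1}).
\]
Every point $v$ is within $R$ of a center scanned no later than $v$. Hence the
clusters partition $V^+$, and $\gamma_i\le\gamma_R(v)$ if $v\in C_i$ with
$i\ge1$. Set $g=0$ on $C_0$, and
\[
g(v)=\xi_i\cdot\min\{R,\ \gamma_i\,\delta(v,V^+\setminus C_i)\}
\qquad\text{for }v\in C_i,\ i\ge1 .
\]

(a) On $C_i$ the function is $\gamma_i$-Lipschitz. If $u$ and $v$ lie in
different clusters, then $0\le g(v)\le\gamma_R(v)\delta(u,v)$, and likewise for
$u$.

(b) The value $g(v)$ is determined by the cluster indices of the points in
$B(v,R)$ and by the variable $\xi_i$ of its own cluster. So it depends only on
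the pairs $(X_i,\xi_i)$ with $\delta(c_i,v)\le3R$.

(c) Say that $i$ \emph{reaches} $v$ if $r_i\ge\delta(c_i,v)-d_i$, and that it
\emph{covers} $v$ if $r_i\ge\delta(c_i,v)+d_i$. Some index always reaches $v$.
Consider the event that the first index $i$ that reaches $v$ also covers it.
On this event, a point $u$ with $\delta(u,v)<d_i$ lies in $B(c_i,r_i)$. It lies
in no earlier ball, because $d_j\ge d_i$ for $j<i$, and it is not in $C_0$,
because $d_i\le R$. Thus $v\in C_i$ and $\delta(v,V^+\setminus C_i)\ge d_i$,
which gives $g(v)=R\xi_i$. The event and the index $i$ depend only on the
variables $X_j$, so $g(v)$ is conditionally uniform.

We bound the probability that the event fails. An index $i$ that can reach $v$
has $\delta(c_i,v)\le3R$. For such an index there is $j\in\{0,\dots,\gamma_i\}$
such that $i$ reaches $v$ exactly when $X_i\ge j$, and $i$ covers $v$ when
$X_i\ge j+2$. Since $\Pr[X_i\ge j+2]\ge\eta^{j+2}-\eta^{\gamma_i}$,
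\[
\Pr[i\text{ reaches but does not cover }v]
\le(1-\eta^2)\Pr[i\text{ reaches }v]+\eta^{\gamma_i}.
\]
Multiply by the probability that no earlier index reaches $v$, and sum over
$i$. By independence, the failure probability is at most
$1-\eta^2+\sum_{i:\delta(c_i,v)\le3R}\eta^{\gamma_i}$. For the indices in this
sum, the balls $B(c_i,R/2)$ are disjoint subsets of $B(v,4R)$, and
$B(v,4R)\subseteq B(c_i,8R)$. So the sum is at most $1/8$ by the definition of
$\gamma_i$. Finally, $1-\eta^2<1/8$. \qed
\end{proof}

We also need a standard bound for locally dependent variables (compare
\cite{GG}). We include its short proof.

\begin{lemma}\label{lem:mgf}
Let $Y=\sum_vY_v$ be a finite sum of nonnegative random variables. Suppose that
each $v$ has a set $A_v\ni v$ such that $Y_v$ is independent of
$(Y_u:u\notin A_v)$ and $\sum_{u\in A_v}Y_u\le W$ in every outcome. Then
$\E e^{\lambda Y}\le\exp(\lambda e^{\lambda W}\E Y)$ for all $\lambda\ge0$.
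\end{lemma}

\begin{proof}
Let $\psi(\lambda)=\E e^{\lambda Y}$. Then
\[
\psi'(\lambda)=\sum_v\E[Y_ve^{\lambda Y}]
\le e^{\lambda W}\sum_v\E Y_v\cdot\E\exp\Big(\lambda\sum_{u\notin A_v}Y_u\Big)
\le e^{\lambda W}\,\E Y\cdot\psi(\lambda).
\]
Divide by $\psi$ and integrate from $0$. \qed
\end{proof}

\begin{lemma}\label{lem:round}
Given a spread timetable, one can sample an integral timetable in polynomial
time such that, for every integer $t$, the number $Z(t)$ of jobs running in
slot $t$ satisfies
\[
\E\,e^{\theta Z(t)}\le\exp\big(66\,\theta L\cdot\rate(t)\big).
\]
\end{lemma}

\begin{proof}
For $k=0,\dots,K-1$, sample $g_k$ independently from Lemma~\ref{lem:field} with
$R=2^k$. Let $h=\frac1L\sum_kg_k$. By (a) and \eqref{eq:gamma}, $h$ vanishes at
$o$ and is $1$-Lipschitz for $\delta$. The same holds if we sum over any subset
of the scales. By \eqref{eq:slack}, adding $h$ to $x$ changes the slack of an
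edge $e=\{a,b\}$ by at most $\delta(a,b)\le s_x(e)$. Hence $x+h$ is a
timetable. So is $\lfloor x+h\rfloor$, because $D$ and all $p_v$ are integers.
We output $\lfloor x+h\rfloor$.

Fix $t$. Job $v$ runs in slot $t$ if and only if
\begin{equation}\label{eq:runs}
x(v)<t+1-h(v)\le x(v)+p_v .
\end{equation}
For $0\le k\le K$, let $Z_{k,v}$ be the conditional probability of
\eqref{eq:runs} given $g_k,\dots,g_{K-1}$. It is a function of
$\sum_{j\ge k}g_j(v)$. Let $Z_k=\sum_vZ_{k,v}$. Then $Z_0=Z(t)$ and
$Z_K=\E Z(t)$.

\smallskip\noindent\emph{Step 1: one job.} We claim that
\begin{equation}\label{eq:anti}
Z_{k,v}\le4Lp_v/2^k\qquad\text{whenever }\delta(o,v)\ge2^k .
\end{equation}
Given the higher scales, \eqref{eq:runs} says that $\sum_{j<k}g_j(v)$ lies in a
certain half-open interval of length $Lp_v$. Let $a_j$ be the largest
probability with which $g_0(v)+\dots+g_{j-1}(v)$ lies in such an interval.
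Clearly $a_0\le1$. Any such interval contains $Lp_v$ integers. For $j<k$,
distinguishing whether the event in (c) holds for $g_j$ gives
$a_{j+1}\le Lp_v/2^j+a_j/4$. Induction yields $a_k\le4Lp_v/2^k$, as claimed.

\smallskip\noindent\emph{Step 2: the mean.} If $\delta(o,v)\ge1$, apply
\eqref{eq:anti} with the largest $k$ for which $2^k\le\delta(o,v)$, and take
expectations. By (S1) we have $2^k\ge f(v)/8$, so $f(v)Z_{K,v}\le32Lp_v$. If
$\delta(o,v)<1$, then $f(v)<4$ and the same inequality is trivial. In both
cases $Z_{K,v}\le33Lp_v/(p_v+f(v))$. Also, $Z_{K,v}=0$ unless $t$ lies in the
window of $v$. Therefore
\begin{equation}\label{eq:mean}
Z_K\le33L\cdot\rate(t).
\end{equation}

\smallskip\noindent\emph{Step 3: one scale.} Let $k<K$ and $R=2^k$. Condition
on $g_{k+1},\dots,g_{K-1}$, and put $H=\frac1L\sum_{j>k}g_j$. Now $Z_{k,v}$ is
a function of $g_k(v)$. Call $v$ \emph{live} if $\delta(o,v)>R$ and $Z_{k,v}$
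is positive in some outcome. If $v$ is not live, then $Z_{k,v}$ is constant.

We have $0\le h-H\le2R/L\le R$. So by \eqref{eq:runs}, every live $u$ satisfies
$\dist(t+1-H(u),I_x(u))\le R$. For live $v$, let $A_v$ be the set of live $u$
with $\delta(u,v)\le6R$. Since $H$ is $1$-Lipschitz,
\[
A_v\subseteq\{v\}\cup U_x\big(v,\,8R,\,t+1-H(v)\big).
\]
By \eqref{eq:anti} and (S2), in every outcome
\[
\sum_{u\in A_v}Z_{k,u}\le32L\sum_{u\in A_v}\min\Big\{1,\frac{p_u}{8R}\Big\}
\le32L(76m+1)\le W:=2500Lm .
\]
By (b), Lemma~\ref{lem:mgf} applies to the live jobs. Adding the constant terms
back, we get for all $\lambda\ge0$
\begin{equation}\label{eq:step}
\E[e^{\lambda Z_k}\mid g_{k+1},\dots,g_{K-1}]
\le\exp(\lambda e^{\lambda W}Z_{k+1}).
\end{equation}

\smallskip\noindent\emph{Step 4: all scales.} Let $\lambda_0=\theta$ and
$\lambda_{k+1}=\lambda_ke^{\lambda_kW}$. Since $2\theta W=1/(2K)$, induction
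gives $\lambda_k\le\theta e^{k/(2K)}<2\theta$ for $k\le K$. Applying
\eqref{eq:step} $K$ times gives $\E e^{\theta Z_0}\le e^{2\theta Z_K}$, and
\eqref{eq:mean} completes the proof. \qed
\end{proof}

\section{A polynomial test}\label{sec:test}

By Lemma~\ref{lem:round}, the interaction between dag-jobs can be controlled
through their rate functions alone. Assume that $\len(G_i)\le D_i$ for all $i$.

\begin{definition}
For a collection $J$ of dag-jobs, let $\rate^J(t)$ be the sum of
$\rate_i(t-r)$ over its members, where $\tau_i$ is the task and $r$ the release
time of the member. Let $\Lambda_\tsys$ be the maximum of $\rate^J(t)$ over all
integers $t$ and all collections $J$ that $\tsys$ can generate.
\end{definition}

\begin{lemma}\label{lem:rate}
If $\tsys$ is feasible on $m$ processors, then $\Lambda_\tsys\le8mK$.
\end{lemma}

\begin{proof}
Fix $J$ and $t$, and let $r\in\{1,2,4,\dots,2^K\}$. Consider the jobs whose
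window, translated by the release time, contains $t$ and has length in
$(r/2,r]$. They are all executed in $[t-r,t+r]$, so their total processing time
is at most $2rm$. Hence they contribute at most $4m$ to $\rate^J(t)$. There are
$K+1\le2K$ values of $r$. \qed
\end{proof}

\begin{lemma}\label{lem:compute}
The value $\Lambda_\tsys$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Different tasks are released independently. So $\Lambda_\tsys$ is the sum over
$i$ of the maximum of $\sum_{t\in S}\rate_i(t)$, where $S$ ranges over subsets
of $\{0,\dots,D_i-1\}$ whose elements are at least $T_i$ apart. The function
$\rate_i$ is constant on each of $O(|V_i|)$ intervals, which we call pieces.

Take an optimal $S$ and process its elements in increasing order. Move each one
to the left until it is the first point of its piece, or lies exactly $T_i$
after the previous element. The value does not change. Now $S$ is a
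concatenation of arithmetic progressions with difference $T_i$, each starting
at the first point of a piece. Since $\rate_i\ge0$, we may assume that each
progression is as long as the start of the next one, or the bound $D_i-1$,
allows. Its value then depends only on its own start and the next start, and is
found by counting its terms in each piece. A longest path computation on the
$O(|V_i|)$ possible starts gives the optimum. \qed
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time test for sporadic DAG task systems
with processor bound $O(\log^3N)$. Its scheduler is non-preemptive and fixes
all start times of a dag-job when the dag-job is released. The expected time it
spends on a release is polynomial in the input length and the number of
unfinished dag-jobs.
\end{theorem}

\begin{proof}
The test reports infeasibility if $\len(G_i)>D_i$ for some $i$, if
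Lemma~\ref{lem:spread} finds no spread timetable for some task, or if
$\Lambda_\tsys>8mK$. By Lemmas~\ref{lem:spread}, \ref{lem:rate}
and~\ref{lem:compute}, this takes polynomial time and the report is correct.
Otherwise the test accepts and stores a spread timetable for each task.

The scheduler uses an exponential potential, as in online load
balancing~\cite{AAFPW}. Group the dag-jobs into \emph{epochs}, where epoch $j$
consists of those released in $[jN,(j+1)N)$. They can use only the $2N$ slots
in $[jN,(j+2)N)$. Each epoch is treated separately. For each of its slots $t$,
let $\ell_t$ be the number of jobs of the epoch placed in that slot so far, and
put
\[
y_t=(1+\theta)^{\ell_t},\qquad\Phi=\sum_ty_t .
\]
Initially $\Phi=2N$. When a dag-job of $\tau_i$ is released at time $r$, the
scheduler samples timetables from Lemma~\ref{lem:round}. It adopts the first
one that increases $\Phi$ by at most
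\begin{equation}\label{eq:accept}
264\,\theta L\sum_ty_t\,\rate_i(t-r).
\end{equation}
Every timetable respects the precedence constraints and the deadline. It
remains to bound the running time and the number of processors.

Since $\rate_i\le\Lambda_\tsys\le8mK$, the exponent in Lemma~\ref{lem:round} is
less than $1$. Using $1+\theta\le e^\theta$, and $e^a-1\le2a$ for $0\le a\le1$,
the expected increase of $\Phi$ for one sample is
\[
\sum_ty_t\,\E\big[(1+\theta)^{Z(t-r)}-1\big]
\le132\,\theta L\sum_ty_t\,\rate_i(t-r).
\]
The increase is nonnegative, so by Markov's inequality each sample is adopted
with probability at least $1/2$. The comparison with \eqref{eq:accept} involves
only slots $t\ge r$. On these, all terms are piecewise constant rational
functions whose description has size polynomial in the input length and the
number of unfinished dag-jobs. This gives the running time.

Now sum \eqref{eq:accept} over the dag-jobs of the epoch. The values $y_t$
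never decrease, so the final value of $\Phi$ satisfies
\[
\Phi-2N\le264\,\theta L\,\Lambda_\tsys\,\Phi\le\Phi/2 .
\]
Thus $\Phi\le4N$, and $\ell_t\le\ln(4N)/\ln(1+\theta)\le2\ln(4N)/\theta$ for
all $t$. Each slot is used by at most two epochs. So at most
$4\ln(4N)/\theta=O(m\log^3N)$ jobs run at any time. With that many processors,
every job finds a free one at its start time and keeps it until it finishes.
\qed
\end{proof}

\begin{corollary}\label{cor:offline}
Let $G$ be a DAG, let $D\ge\len(G)$, and let $m^*$ be the least number of
processors on which $G$ can be finished by time $D$, with preemption allowed.
In expected polynomial time one can find a non-preemptive schedule of length at
most $D$ on $O(m^*\log^3(2\vol(G)))$ processors. For unit jobs this is an
$O(\log^3|V|)$-approximation.
\end{corollary}

\begin{proof}
We may assume $D<\vol(G)$, since otherwise one processor suffices. Then
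$N\le\vol(G)$. Run the test on the single task $(G,D,D)$ for $m=1,2,\dots$
until it accepts. This happens for some $m\le m^*\le|V|$. Then release one
dag-job. \qed
\end{proof}

\section{A lower bound for online schedulers}\label{sec:online}

Both lower bounds use only unit jobs and share one gadget. In a task with
deadline $D$, a \emph{rail with budget $\beta$} is a sequence of \emph{layers}
numbered $\beta,\beta+1,\dots,D-1$. Every job of a layer precedes every job of
the next layer. A layer is a single job unless we declare it a \emph{burst}, in
which case it has $w$ jobs.

Consider a schedule that meets the deadline, and measure time from the release.
The \emph{lead} $\lambda(a)$ of a rail at layer $a$ is $a$ minus the earliest
start time of a job in that layer. Each layer takes at least one time unit, so
\[
\beta\ge\lambda(\beta)\ge\lambda(\beta+1)\ge\dots\ge\lambda(D-1)\ge0 .
\]
Moreover, for $a<D-1$,
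\begin{equation}\label{eq:layer}
\text{layer $a$ is executed within }[\,a-\lambda(a),\ a+1-\lambda(a+1)\,].
\end{equation}
Call a range $[\alpha,\alpha']$ of layer numbers \emph{calm} if
$\lambda(\alpha)-\lambda(\alpha')<1$ on every rail of the dag-job. Given more
disjoint ranges than the sum of all budgets, at least one of them is calm.

\paragraph{The task system.}
Each task will have $n$ \emph{stores}, in which it can keep slack for later
use. A long initial phase makes it expensive to keep slack in all stores at
once. An offline schedule knows which store will be needed. Against an online
scheduler, the next release is aimed at a store that has run low. This nested
choice resembles the load balancing adversary of~\cite{ANR}.

Let $n\ge2$ be a power of two, and put
\begin{gather*}
b=n^3,\qquad \ell=b+n,\qquad q=n\ell,\qquad w=n^2(q+1),\\
Q=4nq^2(q+1)^n,\qquad A=10q(Q+1)(2nQ+n).
\end{gather*}
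Let $D_0=2q$ and $D_i=A+7nD_{i-1}$. For $i=1,\dots,n$, task $\tau_i$ has
deadline $D_i$, period $3D_n$, and the following graph.
\begin{itemize}
\item \emph{Stores.} There are stores $u=1,\dots,n$. Each consists of rails
$0,\dots,q$, where rail $j$ has budget $b+j$. Within a store, layer $a$ of rail
$j-1$ precedes layer $a+2$ of rail $j$ whenever both exist. Hence their leads
satisfy
\begin{equation}\label{eq:lip}
\lambda_j(a+2)\le\lambda_{j-1}(a)+1 .
\end{equation}
\item \emph{Probes.} A probe is a tuple $(j_1,\dots,j_n)\in\{0,\dots,q\}^n$,
and a \emph{round} lists every tuple once. Take $4nq^2$ rounds in succession,
which gives $Q$ probes. The $k$-th probe has \emph{position}
$\pi=10qk(2nQ+i)$. For each $u$, it makes layer $\pi+b+u$ of rail $j_u$ in
store $u$ a burst.
\item \emph{Batches.} Divide $[A,D_i]$ into $n$ \emph{zones} of length
$7D_{i-1}$, one for each store. The \emph{core} of a zone is its closed middle
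seventh. For each multiple $a$ of $q$ in the core of zone $u$, there is a
\emph{batch} of $\ell w$ jobs. They follow layer $a-1$ of rail $q$, and precede
layer $a+\ell$ of rail $0$, both in store $u$.
\end{itemize}
If a batch is given the number $a$, then every arc leads to a larger number. So
the graph is acyclic.

\begin{lemma}\label{lem:adversary}
An online scheduler that meets all deadlines of this system needs at least
$nw/4$ processors.
\end{lemma}

\begin{proof}
Suppose that it has $M<nw/4$ processors. Call a store \emph{low} if its rail
$q$ has $\lambda_q(A)<\ell$. We first show that every dag-job has a low store.

Assign to each round the range from its first position to its last position
plus $2q$. These ranges are disjoint and lie in $[b+q,A]$. The budgets sum to
less than $4nq^2$, so some round has a calm range $[\alpha,\alpha']$. Suppose
that no store is low. Then $\lambda_q(\alpha')\ge b+n$ in every store. In store
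$u$, let $j=j_u$ be the first rail with $\lambda_j(\alpha')\ge b+u$. We have
$j\ge1$, because rail $0$ has budget $b$. By \eqref{eq:lip} and calmness,
\[
\lambda_j(\alpha')\le\lambda_{j-1}(\alpha'-2)+1<\lambda_{j-1}(\alpha')+2<b+u+2 .
\]
So the lead of this rail stays in $[b+u,b+u+3)$ throughout the range. The round
contains the probe $(j_1,\dots,j_n)$, say at position $\pi$. By
\eqref{eq:layer}, all its $n$ bursts are executed within $[\pi-3,\pi+1]$. This
gives $nw\le4M$, a contradiction.

A low store can be identified by time $A$ after the release. Its batch with
number $a$ cannot start before $a-\ell$, and must be finished by $a+\ell$.

Release $\tau_n$ at time $0$. For $i=n,\dots,2$, wait until a low store of the
dag-job of $\tau_i$ is known, and release $\tau_{i-1}$ when the core of that
store's zone begins. The new dag-job has its deadline at the end of this core.
Finally choose a low store of $\tau_1$. The $n$ chosen cores are nested, and
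all release times are multiples of $q$. Let $t$ be a multiple of $q$ in the
innermost core. Each of the $n$ dag-jobs executes a whole batch within
$[t-\ell,t+\ell]$. Hence $n\ell w\le2\ell M$, again a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:feasible}
The system is feasible on $(5+\log_2n)\,w$ processors.
\end{lemma}

\begin{proof}
Fix any collection generated by the system. For each dag-job we will choose one
\emph{full} store and a \emph{shift} $s\in\{0,\dots,b\}$. Measuring time from
its release, we schedule it as follows.
\begin{itemize}
\item In the full store, rail $j$ has constant lead $s+j$. Batch $a$ runs on
$w/n$ processors during $[a-s-q,a-s)$.
\item In the other stores, all rails have constant lead $s$. Batch $a$ runs on
$w$ processors during $[a-s,a-s+\ell)$. We call these batches \emph{wide}.
\end{itemize}
Each layer occupies one slot. This respects the release time, the deadline and
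all arcs. A dag-job runs at most one batch at a time. Since $b+q\le D_{i-1}$, a
batch of $\tau_i$ runs inside its zone, at distance at least $2D_{i-1}$ from
both ends. Every burst starts within $q$ of the position of its probe, and the
bursts of a probe outside the full store start at different times. So a dag-job
runs at most two bursts at a time.

\smallskip\noindent\emph{Choice of the full stores.} The \emph{weight} of a
dag-job of $\tau_i$ released at $r$ is the number of releases of
$\tau_1,\dots,\tau_i$ in the open interval $(r-D_i,r+2D_i)$. By the choice of
the periods, it lies between $1$ and $n$. Make full a store whose zone has the
most releases of $\tau_1,\dots,\tau_{i-1}$ in its interior. Any other zone then
has at most half the weight of the dag-job in such releases.

Suppose that this dag-job runs a wide batch at time $t$, and that a dag-job of
some $\tau_j$ with $j<i$ also runs at $t$. The interval defining the weight of
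the latter lies in $(t-2D_{i-1},t+2D_{i-1})$, and hence in the interior of the
zone of the batch. So its weight is at most half that of the former. Dag-jobs
that run simultaneously belong to different tasks. It follows that at most
$1+\log_2n$ wide batches run at any time.

\smallskip\noindent\emph{Choice of the shifts.} For $i\ne i'$, the integers
$k(2nQ+i)-k'(2nQ+i')$ with $1\le k,k'\le Q$ are all different. Indeed, suppose
that $d(2nQ+i)=d'(2nQ+i')$ with $|d|,|d'|<Q$. Then
$2nQ|d-d'|=|d'i'-di|<2nQ$, so $d=d'$, and hence $d=d'=0$. Consequently, for two
dag-jobs of different tasks, at most one pair of probes has absolute positions
within $2q$ of each other. So at most $n^2$ pairs of their bursts can coincide,
whatever the shifts.

Choose the shifts in order of release. A dag-job overlaps at most one dag-job
of each other task. Thus at most $(n-1)n^2<b$ values of its shift would make
one of its bursts coincide with a burst already placed. Choose any other value.

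\smallskip
At any time, the single-job layers now use at most $n^2(q+1)=w$ processors, and
the bursts at most $2w$. The batches of full stores use at most $w$, and the
wide batches at most $(1+\log_2n)w$. \qed
\end{proof}

\begin{theorem}\label{thm:online}
For infinitely many $m$ there is a sporadic DAG task system, with unit jobs and
$D_i\le T_i$, that is feasible on $m$ processors and on which every online
scheduler needs at least $m^{8/7}$ processors, and also
$\Omega(m\log N/(\log\log N)^2)$ processors.
\end{theorem}

\begin{proof}
Take $m=(5+\log_2n)w=O(n^6\log n)$. By Lemmas~\ref{lem:adversary}
and~\ref{lem:feasible}, the scheduler needs $\Omega(n/\log n)$ times $m$
processors, and this factor exceeds $m^{1/7}$ for large $n$. Furthermore,
$2^n\le D_n\le n^{O(n)}$, and feasibility gives $|V_i|\le mD_n$. Hence
$n\le\log_2N=O(n\log n)$, which yields the second bound. \qed
\end{proof}

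If running time is ignored, a polynomial in $m$ is also sufficient. Replace
each dag-job by a sequential job whose length is its optimal preemptive
makespan on $m$ processors. A feasible schedule works on the dag-job for at
least this long, so the new instance is feasible on $m$ processors. Apply the
algorithm of~\cite{IMPS}, and replace each of its processors by $m$ processors.
This uses $O(m^2\log\log m)$ processors.

\section{A lower bound for polynomial tests}\label{sec:hard}

We use the following result of Sandeep \cite[Sects.~1.1.2 and~4]{Sandeep} on
the Monochromatic Clique problem. Assume that
$\mathrm{NP}\not\subseteq\mathrm{ZPTIME}(n^{(\log n)^{O(1)}})$, and let $C>0$
be any constant. Given a graph on $\nu$ vertices and an integer $k\le\nu$, no
quasipolynomial-time algorithm distinguishes between these two cases:
\begin{enumerate}
\item[(i)] the graph has a proper coloring with $k$ colors;
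\item[(ii)] every assignment of $k$ colors to the vertices has a monochromatic
clique of size $B=\lfloor(\log\nu)^C\rfloor$.
\end{enumerate}
Our reduction follows that of Chekuri and Khanna~\cite{CK} for vector
scheduling, with the lead of a rail playing the role of a color.

\begin{theorem}\label{thm:hard}
Let $\eps>0$. Unless
$\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{(\log n)^{O(1)}})$, no polynomial-time
algorithm distinguishes DAGs of unit jobs that can meet their deadline on $m$
processors from those that cannot meet it on $m(\log N)^{1-\eps}$ processors.
In particular, no polynomial-time test has processor bound $(\log N)^{1-\eps}$,
even for one task.
\end{theorem}

\begin{proof}
Take $C>1/\eps$. We may assume that the graph has a clique of size $B$, since
otherwise (ii) is impossible. Create one rail with budget $k-1$ for each
vertex, and let $w=\nu$. A probe is now a clique of size $B$, and a round lists
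every such clique once. Take $\nu k$ rounds, with $Q$ probes in total. The
$j$-th probe has position $\pi=2kj$, and makes layer $\pi$ a burst on the rail
of each of its vertices. The deadline is $2k(Q+1)$.

In case (i), use the colors $0,\dots,k-1$, and run each rail with constant lead
equal to its color. No two bursts coincide, so $m=2\nu$ processors suffice.

In case (ii), consider any schedule on $M$ processors. Assign to each round the
range from its first position to its last position plus one. The budgets sum to
less than $\nu k$, so some round has a calm range $[\alpha,\alpha']$. Color
each vertex with the value $\lfloor\lambda(\alpha')\rfloor\in\{0,\dots,k-1\}$
of its rail. Some clique of size $B$ receives a single color $c$. The leads of
its rails stay in $[c,c+2)$ throughout the range. Let $\pi$ be the position of
this clique in the round. By \eqref{eq:layer}, its $B$ bursts are executed
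within $[\pi-c-2,\pi-c+1]$. Hence $M\ge B\nu/3=mB/6$.

The construction has quasipolynomial size $N=\nu^{O(B)}$, so
$\log N=O((\log\nu)^{C+1})$. Since $(C+1)(1-\eps)<C$, the gap $B/6$ exceeds
$(\log N)^{1-\eps}$ for large $\nu$. For the statement about tests, let the
period equal the deadline. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal, O.~Neiman.
Advances in metric embedding theory. \emph{Adv. Math.} 228, 2011.

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and
machine scheduling. \emph{J. ACM} 44, 1997.

\bibitem{ANR} Y.~Azar, J.~Naor, R.~Rom.
The competitiveness of on-line assignments. \emph{J. Algorithms} 18, 1995.

\bibitem{BBMSW} S.~Baruah, V.~Bonifaci, A.~Marchetti-Spaccamela, L.~Stougie,
A.~Wiese. A generalized parallel task model for recurrent real-time processes.
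\emph{RTSS}, 2012.

\bibitem{BBCE} P.~Bendotti, L.~Brunod Indrigo, P.~Chr\'etienne, B.~Escoffier.
Resource leveling: complexity of a UET two-processor scheduling variant and
related problems. arXiv:2406.08104, 2024.

\bibitem{BMSW} V.~Bonifaci, A.~Marchetti-Spaccamela, S.~Stiller, A.~Wiese.
Feasibility tests for recurrent real-time tasks in the sporadic DAG model.
arXiv:1212.2778, 2012.

\bibitem{CK} C.~Chekuri, S.~Khanna.
On multidimensional packing problems. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{CMS} L.~Chen, N.~Megow, K.~Schewior.
An $O(\log m)$-competitive algorithm for online machine minimization.
\emph{SIAM J. Comput.} 47, 2018.

\bibitem{CGKN} J.~Chuzhoy, S.~Guha, S.~Khanna, J.~Naor.
Machine minimization for scheduling jobs with interval constraints.
\emph{FOCS}, 2004.

\bibitem{Feige} U.~Feige.
Approximating the bandwidth via volume respecting embeddings.
\emph{J. Comput. Syst. Sci.} 60, 2000.

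\bibitem{FB} E.~B.~Fern\'andez, B.~Bussell.
Bounds on the number of processors and time for multiprocessor optimal
schedules. \emph{IEEE Trans. Comput.} C-22, 1973.

\bibitem{FGB} N.~Fisher, J.~Goossens, S.~Baruah.
Optimal online multiprocessor scheduling of sporadic real-time tasks is
impossible. \emph{Real-Time Syst.} 45, 2010.

\bibitem{GG} S.~Ghosh, L.~Goldstein.
Concentration of measures via size-biased couplings.
\emph{Probab. Theory Relat. Fields} 149, 2011.

\bibitem{Graham} R.~L.~Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell Syst. Tech. J.} 45, 1966.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Hu} T.~C.~Hu.
Parallel sequencing and assembly line problems. \emph{Oper. Res.} 9, 1961.

\bibitem{IMPS} S.~Im, B.~Moseley, K.~Pruhs, C.~Stein.
An $O(\log\log m)$-competitive algorithm for online machine minimization.
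\emph{RTSS}, 2017.

\bibitem{Jansen} K.~Jansen.
Precedence constraint scheduling on a fixed number of machines.
arXiv:2611.09392, 2026.

\bibitem{KLMN} R.~Krauthgamer, J.~R.~Lee, M.~Mendel, A.~Naor.
Measured descent: a new embedding method for finite metrics.
\emph{Geom. Funct. Anal.} 15, 2005.

\bibitem{Li} J.~Li, J.-J.~Chen, K.~Agrawal, C.~Lu, C.~Gill, A.~Saifullah.
Analysis of federated and global scheduling for parallel real-time tasks.
\emph{ECRTS}, 2014.

\bibitem{OpenAI} OpenAI.
A polynomial-time algorithm for three-machine unit-job scheduling.
Preprint, github.com/openai/math, 2026.

\bibitem{PSTW} C.~A.~Phillips, C.~Stein, E.~Torng, J.~Wein.
Optimal time-critical scheduling via resource augmentation.
\emph{Algorithmica} 32, 2002.

\bibitem{Rao} S.~Rao.
Small distortion and volume preserving embeddings for planar and Euclidean
metrics. \emph{SoCG}, 1999.

\bibitem{Sandeep} S.~Sandeep.
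Almost optimal inapproximability of multidimensional packing problems.
\emph{FOCS}, 2021. arXiv:2101.02854.

\bibitem{Ullman} J.~D.~Ullman.
NP-complete scheduling problems. \emph{J. Comput. Syst. Sci.} 10, 1975.

\bibitem{YDS} F.~Yao, A.~Demers, S.~Shenker.
A scheduling model for reduced CPU energy. \emph{FOCS}, 1995.

\bibitem{Yaw} S.~Yaw.
A cube-root approximation bound for nonpreemptive machine minimization.
arXiv:2612.14259, 2026.

\end{thebibliography}

\end{document}
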